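# An area proof that the boundary of the Mandelbrot set has Hausdorff dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shishikura's theorem that the boundary of the Mandelbrot set has Hausdorff dimension two near each of its points, and that a generic parameter on this boundary has a Julia set of dimension two. The analysis of parabolic implosion is replaced by an area count, based on Koebe's theorems and Vitali's covering lemma.

## Introduction

For the quadratic polynomial $P_c(z)=z^2+c$, let $K_c$ be the set of points with bounded orbit and let $J_c=\partial K_c$ be the Julia set. The Mandelbrot set is $M=\{c\mid 0\in K_c\}$. We write $\operatorname{H-dim}$ for Hausdorff dimension. Our purpose is to give a simple proof of the following results of Shishikura [Sh].

**Theorem A.** *Every open set $U$ that meets $\partial M$ satisfies*
$$\operatorname{H-dim}(\partial M\cap U)=2.$$
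*In particular, $\operatorname{H-dim}\partial M=2$.*

**Theorem B.** *The parameters $c\in\partial M$ with $\operatorname{H-dim}J_c=2$ form a residual subset of $\partial M$.*

The difficulty in both theorems is to produce expanding Cantor sets of dimension close to 2. Shishikura obtains them from two successive parabolic renormalizations, using perturbed Fatou coordinates and the covering properties of the Ecalle transformation. McMullen [Mc2] found a simpler source of Julia sets of large dimension. A parabolic point with $q$ petals gives rise to a rank two cusp in a geometric limit, and this leads to the lower bound $2q/(q+1)$. Heinemann and Stratmann [HS] gave a related construction. These arguments rest on a description of the long orbits that pass near a perturbed parabolic point.

We reach the exponent $2q/(q+1)$ without any such description. Suppose that $P_{c_0}$ has a periodic point $\alpha$ with multiplier $e^{2\pi i/q}$. A fixed iterate moves the points within distance $\rho$ of $\alpha$ by $O(\rho^{q+1})$. Now change $c_0$ very slightly, so that the critical point becomes strictly preperiodic. Then almost every point escapes to infinity. A unit disc far out in the plane is disjoint from its forward images, and hence so is each of its pullbacks. The pullbacks near $\alpha$ must therefore have size $O(\rho^{q+1})$. Since they fill an area of order $\rho^2$, the sum of the $\delta$-th powers of their sizes is at least of order
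$$\rho^2\,(\rho^{q+1})^{\delta-2}=\rho^{(q+1)\delta-2q}.$$
This is large when $\delta<2q/(q+1)$. To make a Cantor set from these pullbacks, we need only keep the critical orbit away from one fixed disc centered on $J_{c_0}$. No Fatou coordinates, geometric limits, conformal measures or quasiconformal extensions enter the argument.

Several ingredients come from earlier work. The passage from the dynamical plane to the parameter plane (Theorem 1) and the Baire argument are Shishikura's, although we replace his use of the $\lambda$-lemma by a Lipschitz estimate. The use of many petals, and the exponent, are taken from [Mc2]. The idea that zero area forces lower bounds on sums of derivatives of inverse branches is due to Bishop and Jones [BJ], [Bi]; Avila and Lyubich [AL] use related area arguments for Feigenbaum maps. The parameters in §4 lie in the small Mandelbrot sets of Douady and Hubbard [DH2] (see also [Mc3]), but we prove directly what we need about them. What appears to be new is the area count at a perturbed parabolic point, in §3.

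The paper [Sh] also treats rational maps whose multiplier has a prescribed continued fraction, and deduces a variant of Theorem B on the boundaries of hyperbolic components (Theorems 2 and C there). Our argument bypasses those two statements and does not reprove them.

In §1 we list the classical facts that we use, state three theorems, and deduce Theorems A and B from them. The three theorems are proved in §§2, 3 and 4, independently of one another.

## §1. Definitions and principal results

We write $D(z,r)$ for the open Euclidean disc with center $z$ and radius $r$. All discs are round. The *critical orbit* of $P_c$ is $\{P_c^n(0)\}_{n\ge0}$. A periodic point is *parabolic* if its multiplier is a root of unity. A parameter $c$ is *Misiurewicz* if $0$ is preperiodic but not periodic under $P_c$.

**Classical facts.** For (1.1)–(1.4) see [CG], [DH1] and [Mi]. For the statement on area see also [Mc1, Chapter 3].

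**(1.1)** The set $\mathbb C\setminus K_c$ is connected, and $\{(c,z)\mid z\notin K_c\}$ is open. If $c\in M$, then $|c|\le2$ and $K_c\subset\overline{D(0,2)}$. If $c\notin M$, then $K_c$ is totally disconnected.

**(1.2)** Repelling and parabolic periodic points belong to $J_c$. If $c\ne0$ and $W$ is an open set meeting $J_c$, then $\bigcup_{j\ge0}P_c^j(W)=\mathbb C$.

**(1.3)** If $P_c$ has a parabolic periodic point, then $c\in\partial M$.

**(1.4)** The Misiurewicz parameters form a dense subset of $\partial M$. For such a parameter, the critical orbit ends in a repelling cycle, and $K_c$ has zero area.

**(1.5)** (Koebe) If $h$ is univalent on $D(w,r)$, then its image contains $D(h(w),r|h'(w)|/4)$, and $\frac1{12}\le|h'(u)/h'(w)|\le12$ for $|u-w|\le r/2$.

**(1.6)** (Vitali) Every finite family of discs has a pairwise disjoint subfamily whose concentric triples cover the union of the family.

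A *branch of $P_c^{-n}$* is a holomorphic map $g$ with $P_c^n\circ g=\mathrm{id}$. Such a map is univalent. If a disc misses the critical orbit, then each $P_c^n$-preimage of its center determines a branch on the whole disc. By the implicit function theorem, a branch defined near a closed disc continues holomorphically to all nearby parameters.

**Definition.** Let $\delta>0$. A *$\delta$-system* for $P_c$ consists of a disc $D$ and finitely many branches $g_i$ of $P_c^{-n_i}$, with $n_i\ge1$, defined near $\overline D$, such that the sets $g_i(\overline D)$ are pairwise disjoint subsets of $D$ and
$$\sum_i\min_{\overline D}|g_i'|^\delta>1.$$
Let $\mathcal S_\delta$ be the set of parameters $c$ for which $P_c$ has a $\delta$-system.

**Theorem 1.** *(i) The set $\mathcal S_\delta$ is open, and $\operatorname{H-dim}J_c\ge\delta$ for $c\in\mathcal S_\delta$.*

*(ii) If an open set $U$ meets $\mathcal S_\delta\cap\partial M$, then $\operatorname{H-dim}(\partial M\cap U)\ge\delta$.*

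The next theorem is the heart of the proof.

**Theorem 2.** *Suppose that $P_{c_0}^p(\alpha)=\alpha$ and $(P_{c_0}^p)'(\alpha)=e^{2\pi i/q}$, where $p\ge1$ and $q\ge2$ are integers. Let $c_n\to c_0$ be Misiurewicz parameters whose critical orbits all avoid a fixed disc $B$ centered at a point of $J_{c_0}$. If*
$$0<\delta<\frac{2q}{q+1},$$
*then $c_n\in\mathcal S_\delta$ for all large $n$.*

**Theorem 3.** *Let $U$ be an open set meeting $\partial M$, and let $q\ge2$. Then there exist $c_0\in U$ and $p$, $\alpha$, $\{c_n\}$, $B$ satisfying the hypotheses of Theorem 2.*

**Proof of Theorem A.** Given $0<\delta<2$, choose $q\ge2$ with $2q/(q+1)>\delta$. By Theorems 2 and 3, the set $U$ contains a Misiurewicz parameter in $\mathcal S_\delta$. This parameter lies in $\partial M$, so Theorem 1(ii) gives $\operatorname{H-dim}(\partial M\cap U)\ge\delta$. Now let $\delta\to2$. ∎

**Proof of Theorem B.** We have just seen that $\mathcal S_\delta\cap\partial M$ is dense in $\partial M$ for $0<\delta<2$. It is relatively open by Theorem 1(i). Hence $\partial M\cap\bigcap_{k\ge1}\mathcal S_{2-1/k}$ is residual in $\partial M$. On this set $\operatorname{H-dim}J_c=2$, again by Theorem 1(i). ∎

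## §2. Systems of inverse branches and dimension

In this section we prove Theorem 1. Let $(D;g_1,\dots,g_N)$ be a $\delta$-system for $P_{c_1}$. On any sufficiently small disc $\Lambda$ centered at $c_1$, the branches continue to branches $g_{i,c}$, and there are constants $r_i,\kappa>0$ such that for all $c\in\Lambda$:

- $|g_{i,c}'|\ge r_i$ on $\overline D$, where $\sum_i r_i^\delta>1$;
- the sets $g_{i,c}(\overline D)$ lie in $D$, at distance at least $\kappa$ from each other and from $\partial D$.

In particular $\Lambda\subset\mathcal S_\delta$. By Schwarz's lemma, the maps $g_{i,c}$ contract the hyperbolic metric of $D$ by a uniform factor less than 1. Each therefore has an attracting fixed point, and so $r_i<1$.

For a finite word $u=u_1\cdots u_k$ in the letters $1,\dots,N$, put
$$g_{u,c}=g_{u_1,c}\circ\cdots\circ g_{u_k,c},\qquad r_u=r_{u_1}\cdots r_{u_k}.$$
Give $\Sigma=\{1,\dots,N\}^{\mathbb N}$ the metric $d(\omega,\omega')=r_u$, where $u$ is the longest common initial word of $\omega\ne\omega'$. The *cylinder* of $u$ is the set of sequences beginning with $u$.

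For $\omega\in\Sigma$ and $z\in D$, the limit
$$x_\omega(c)=\lim_{k\to\infty}g_{\omega_1\cdots\omega_k,c}(z)$$
exists uniformly in $(\omega,c)$ and does not depend on $z$. It is continuous in $(\omega,c)$ and holomorphic in $c$. If $\omega$ is periodic, then $x_\omega(c)$ is a repelling periodic point of $P_c$. Periodic sequences are dense in $\Sigma$, so $x_\omega(c)\in J_c$ for every $\omega$.

**Lemma 2.1.** *For $c\in\Lambda$ and $\omega,\omega'\in\Sigma$, we have $|x_\omega(c)-x_{\omega'}(c)|\ge\frac\kappa4\,d(\omega,\omega')$.*

*Proof.* Let $u$ be the longest common initial word of $\omega\ne\omega'$. The two points are $g_{u,c}(x)$ and $g_{u,c}(x')$, where $x$ and $x'$ lie in different sets $g_{i,c}(\overline D)$. The disc $D(x,\kappa)$ lies in $D$ and does not contain $x'$. Since $g_{u,c}$ is univalent on $D$ and $|g_{u,c}'(x)|\ge r_u$, the claim follows from (1.5). ∎

**Lemma 2.2.** *Let $Z$ be a cylinder, and let $F:Z\to\mathbb C$ satisfy $|F(\omega)-F(\omega')|\ge a\,d(\omega,\omega')$ for some $a>0$. Then $\operatorname{H-dim}F(Z)\ge\delta$.*

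*Proof.* Let $\nu$ be the product measure on $\Sigma$ with weights $r_i^\delta/\sum_jr_j^\delta$. It has no atoms, and the cylinder of $u$ has measure at most $r_u^\delta$. A subset of $\Sigma$ with at least two points has diameter $r_u$, where $u$ is the longest initial word common to all its elements. Thus every subset $Y$ has outer measure at most $(\operatorname{diam}Y)^\delta$. If the sets $E_k$ cover $F(Z)$, we apply this to the sets $F^{-1}(E_k)$ and obtain
$$\sum_k(\operatorname{diam}E_k)^\delta\ge a^\delta\nu(Z)>0.\qquad∎$$

**Proof of Theorem 1.** We have already seen that $\mathcal S_\delta$ is open. The two lemmas, applied to $\omega\mapsto x_\omega(c_1)$, complete the proof of (i).

For (ii), take $c_1\in\mathcal S_\delta\cap\partial M\cap U$ and $\Lambda\subset U$. Put $v_n(c)=P_c^n(0)$, and choose distinct $\tau_0,\tau_1\in\Sigma$. The holomorphic functions
$$\frac{v_n-x_{\tau_0}}{x_{\tau_1}-x_{\tau_0}}$$
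are bounded at $c_1$ and tend to $\infty$ on the nonempty set $\Lambda\setminus M$. They do not form a normal family, so by Montel's theorem one of them takes the value $0$ or $1$. Fix the corresponding $n$, and set $F_\omega=v_n-x_\omega$. Then $F_\tau$ has a zero in $\Lambda$ for some $\tau\in\{\tau_0,\tau_1\}$.

Every zero of $F_\tau$ lies in $M$, so $F_\tau\not\equiv0$. Choose a closed disc $\Delta\subset\Lambda$ centered at a zero of $F_\tau$, with no zero on its boundary. By Rouché's theorem there is a cylinder $Z\ni\tau$ such that $F_\omega$ has a zero in $\Delta$ for every $\omega\in Z$. When $\omega$ is periodic, this zero is a Misiurewicz parameter and hence lies in $\partial M$. Periodic sequences are dense in $Z$, and $\Delta\cap\partial M$ is compact. So for every $\omega\in Z$ we can choose
$$c(\omega)\in\Delta\cap\partial M\quad\text{with}\quad F_\omega(c(\omega))=0.$$

The functions $F_\omega$ are uniformly bounded on $\Lambda$, so they have a common Lipschitz constant $L$ on $\Delta$. Writing $c=c(\omega)$ and $c'=c(\omega')$, we find from Lemma 2.1 that
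$$\frac\kappa4\,d(\omega,\omega')\le|x_\omega(c)-x_{\omega'}(c)|=|F_{\omega'}(c)|=|F_{\omega'}(c)-F_{\omega'}(c')|\le L|c-c'|.$$
Lemma 2.2, applied to $\omega\mapsto c(\omega)$, gives (ii). ∎

## §3. The construction of a $\delta$-system

In this section we prove Theorem 2. Note that $c_0\in\partial M$ by (1.3). In particular $c_0\ne0$ and $|\alpha|\le2$. We write $P=P_{c_n}$, with $n$ large. All constants are independent of $n$ and of the radius $\rho$ introduced in Step 4.

### Step 0. An iterate close to the identity

Put $\ell=pq$ and $\mu=e^{2\pi i/q}$. Let $F$ be the map $P_{c_0}^p$ in the coordinate $\zeta=z-\alpha$. Write $F^q(\zeta)=\zeta+\gamma\zeta^k+\cdots$, with $\gamma\ne0$ and $k\ge2$. Comparing the coefficients of $\zeta^k$ in $F\circ F^q=F^q\circ F$ gives $\mu=\mu^k$. Hence $k\ge q+1$, and there is a constant $C_0$ such that
$$|P_{c_0}^\ell(z)-z|\le C_0|z-\alpha|^{q+1}\qquad\text{for }|z-\alpha|\le1.\tag{3.1}$$

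### Step 1. Pullbacks are no larger than the displacement

Let $z\in D(\alpha,1)\setminus K_{c_n}$. Let $m\ge1$ be the first time at which $|P^m(z)|\ge4$. Then $w=P^m(z)$ belongs to the fixed annulus
$$A=\{w\mid 4\le|w|\le18\}.$$
By (1.1), the disc $D(w,1)$ misses the critical orbit. Let $h$ be the branch of $P^{-m}$ on this disc with $h(w)=z$, and put $t(z)=|h'(w)|$.

Since $|P(u)|\ge|u|+1$ for $|u|\ge4$, the point $P^m(P^\ell(z))=P^\ell(w)$ lies outside $D(w,1)$. Therefore $P^\ell(z)\notin h(D(w,1))$. By (1.5),
$$t(z)\le4\,|P^\ell(z)-z|.\tag{3.2}$$

### Step 2. Continuation to a fixed disc

Let $b\in J_{c_0}$ be the center of $B$. We claim that there are a disc $D$ centered at $b$ and a constant $C$ with the following property. For all large $n$ and every $z$ as in Step 1, there is a branch $g_z$ of $P^{-m}$, defined near $\overline D$, such that
$$\min_{\overline D}|g_z'|\ge t(z)/C,\qquad g_z(\overline D)\subset D(z,Ct(z)).\tag{3.3}$$

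The open set $\Omega=B\cup(\mathbb C\setminus K_{c_0})$ is connected. Choose a compact connected set $E\subset\Omega$ containing $A\cup\{b\}$. Choose $s\in(0,\frac12)$ so that the closed $2s$-neighborhood $E'$ of $E$ lies in $\Omega$, and put $D=D(b,s)$. By (1.1), the compact set $E'\setminus B$ is disjoint from $K_{c_n}$ for large $n$. The critical orbit of $P$ lies in $K_{c_n}\setminus B$, so it misses $E'$.

Since $E$ is compact and connected, there is an integer $L$ such that every $w\in A$ can be joined to $b$ by a chain $w=w_0,w_1,\dots,w_L=b$ in $E$ with $|w_{i+1}-w_i|<s$. Let $h_0$ be the restriction of $h$ to $D(w_0,2s)$. Inductively, let $h_{i+1}$ be the branch of $P^{-m}$ on $D(w_{i+1},2s)$ that agrees with $h_i$ near $w_{i+1}$. Repeated use of (1.5) gives
$$12^{-L-1}\,t(z)\le|h_i'|\le12^{L+1}\,t(z)\qquad\text{on }\overline{D(w_i,s)},\quad 0\le i\le L.$$
Integrating the upper bound along the chain, we obtain (3.3) with $g_z=h_L$ and $C=(L+1)12^{L+1}$.

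### Step 3. From $\alpha$ back to $D$

By (1.2), there are $y\in D$ and $j\ge0$ with $P_{c_0}^j(y)=\alpha$. The critical orbit of $P_{c_0}$ does not contain $\alpha$, because a finite critical orbit ends in a superattracting or repelling cycle, by (1.4). Hence $(P_{c_0}^j)'(y)\ne0$. By the implicit function theorem, there are constants $\rho_0,a>0$ such that, for all large $n$, there is a branch of $P^{-j}$
$$f:D(\alpha,\rho_0)\to D\qquad\text{with }|f'|\ge a.\tag{3.4}$$

### Step 4. The area count

Let $0<\rho<1$. If $n$ is large enough, depending on $\rho$, then (3.1) gives $|P^\ell(z)-z|\le2C_0\rho^{q+1}$ on $D(\alpha,\rho)$. By (3.2),
$$t(z)\le8C_0\rho^{q+1}\qquad\text{for }z\in D(\alpha,\rho)\setminus K_{c_n}.\tag{3.5}$$

By (1.4), the set $K_{c_n}$ has zero area. So $D(\alpha,\rho)\setminus K_{c_n}$ contains a compact set of area at least $\pi\rho^2/2$. Cover this set by finitely many of the discs $D(z,Ct(z))$ and apply (1.6). We obtain points $z_1,\dots,z_N\in D(\alpha,\rho)\setminus K_{c_n}$ such that, with $t_i=t(z_i)$, the discs $D(z_i,Ct_i)$ are pairwise disjoint and
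$$\sum_i9\pi C^2t_i^2\ge\frac{\pi\rho^2}2.\tag{3.6}$$

If $\rho$ is small, these discs lie in $D(\alpha,\rho_0)$, by (3.5). The maps $g_i=f\circ g_{z_i}$ are then inverse branches of iterates of $P$, defined near $\overline D$. By (3.3) and the injectivity of $f$, the sets $g_i(\overline D)$ are pairwise disjoint subsets of $D$. Since $\delta<2$, the estimates (3.3)–(3.6) give
$$\sum_i\min_{\overline D}|g_i'|^\delta\ \ge\ \Big(\frac aC\Big)^{\delta}\sum_it_i^\delta\ \ge\ \Big(\frac aC\Big)^{\delta}\,(8C_0\rho^{q+1})^{\delta-2}\,\frac{\rho^2}{18C^2}\ =\ C_1\,\rho^{(q+1)\delta-2q},$$
where $C_1>0$ depends on neither $\rho$ nor $n$.

The exponent of $\rho$ is negative by hypothesis. Fix $\rho$ so small that the right side exceeds 1. Then, for all large $n$, the maps $g_i$ form a $\delta$-system for $P_{c_n}$. This proves Theorem 2. ∎

## §4. Misiurewicz perturbations of a parabolic map

In this section we prove Theorem 3. We make the critical orbit return every $p$ steps to a disc whose closure contains no fixed point. Such an orbit cannot come close to a fixed point. Put $\mu=e^{2\pi i/q}$, and note that $\mu\ne1$.

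**Lemma 4.1.** *There are a disc $\Lambda\subset U$, a disc $V$ centered at $0$, an integer $p\ge1$, and a holomorphic function $(c,w)\mapsto\psi_c(w)$ on $\Lambda\times V$, univalent in $w$, with the following properties.*

*(a) If $c\in\Lambda$, $w\in V$ and $z^2=\psi_c(w)$, then $z\in V$ and $P_c^p(z)=w$.*

*(b) For $c\in\Lambda$, the map $P_c$ has no fixed point in $\overline V$.*

*(c) There are $c_0\in\Lambda$ and $\alpha\in V$ with $\alpha^2=\psi_{c_0}(\alpha)$ and*
$$(P_{c_0}^p)'(\alpha)=\frac{2\alpha}{\psi_{c_0}'(\alpha)}=\mu.$$

*Proof.* By (1.4), there is a Misiurewicz parameter $c_*\in U$, and some $x=P_{c_*}^l(c_*)$ is a repelling periodic point, say of period $m$. Since $0$ is not periodic, $c_*\ne0$ and $(P_{c_*}^l)'(c_*)\ne0$. If $W$ is a small disc centered at $x$, we therefore have two branches defined near $\overline W$:

- a branch $S$ of $P_{c_*}^{-l}$ with $S(x)=c_*$;
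- a branch $T$ of $P_{c_*}^{-m}$ with $T(x)=x$ and $T(\overline W)\subset W$.

By (1.2), there are $y\in W$ and $j\ge0$ with $P_{c_*}^j(y)=0$. Again $(P_{c_*}^j)'(y)\ne0$, since $0$ is not periodic. So for a small disc $V=D(0,r)$ there is a branch $R$ of $P_{c_*}^{-j}$, defined near $\overline V$, with $R(\overline V)\subset W$.

Continue the three branches to branches $R_c,S_c,T_c$, with the same inclusions, for $c$ near the closure of a small disc $\Lambda\subset U$ centered at $c_*$. Since $P_{c_*}(0)\ne0$, property (b) holds if $V$ and $\Lambda$ are small enough.

By Schwarz's lemma, $T_c^k$ converges uniformly on $\Lambda\times W$ to the fixed point $x(c)$ of $T_c$. Hence
$$\psi_{k,c}(w):=S_c\circ T_c^k\circ R_c(w)-c\ \longrightarrow\ \eta(c):=S_c(x(c))-c$$
uniformly on $\Lambda\times V$. The holomorphic function $\eta$ vanishes at $c_*$. All its zeros lie in $M$, while $c_*\in\partial M$, so $\eta\not\equiv0$. Shrink $\Lambda$ so that $|\eta|<r^2/2$ on $\Lambda$. Then $|\psi_{k,c}|<r^2$ for large $k$, and (a) holds for $\psi_c=\psi_{k,c}$ with $p=1+l+mk+j$.

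Differentiating the identity $P_c^{p-1}(\psi_{k,c}(w)+c)=w$ shows that $(P_c^p)'(z)=2z/\psi_{k,c}'(w)$ whenever $z^2=\psi_{k,c}(w)$. To obtain (c), it remains to solve
$$2z=\mu\,\psi_{k,c}'(z),\qquad z^2=\psi_{k,c}(z).$$
By Cauchy's estimate, $\psi_{k,c}'\to0$ uniformly on $\Lambda\times\overline{D(0,r/2)}$. For large $k$, Rouché's theorem shows that the first equation has a unique solution $z_k(c)$ in $D(0,r/2)$, and that this solution is simple. It is therefore holomorphic in $c$, and it tends to $0$ uniformly as $k\to\infty$. Thus
$$\psi_{k,c}(z_k(c))-z_k(c)^2\longrightarrow\eta(c)$$
uniformly on $\Lambda$. By Hurwitz's theorem, the left side has a zero $c_0\in\Lambda$ for large $k$. Fix such a $k$ and put $\alpha=z_k(c_0)$. ∎

The next lemma adapts a standard argument from the theory of $J$-stability [MSS].

**Lemma 4.2.** *Every neighborhood of $c_0$ contains a Misiurewicz parameter $c$ such that $P_c^{pk}(0)\in V$ for all $k\ge0$.*

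*Proof.* By (c), $\alpha\ne0$. Moreover $\alpha$ is a simple root of $z^2=\psi_{c_0}(z)$, because $\mu\ne1$. So on any sufficiently small disc $\Delta\subset\Lambda$ centered at $c_0$, it continues to a holomorphic root $\alpha(c)\in V\setminus\{0\}$. By (a),
$$P_c^p(\pm\alpha(c))=\alpha(c).$$
By (1.3), there is a parameter $c'\in\Delta\setminus M$, and the multiplier $(P_c^p)'(\alpha(c))$ differs from $\mu$ at $c=c'$. The multiplier is thus a nonconstant function of $c$. By the open mapping theorem, $\alpha(c'')$ is attracting for some $c''\in\Delta$.

We first construct, for the parameter $c'$, a backward orbit of $-\alpha(c')$ that converges to $\alpha(c')$. Put $V_0=V$, and let $V_{k+1}$ be the component of $\{z\mid z^2\in\psi_{c'}(V_k)\}$ that contains $\alpha(c')$. By (a) and induction,
$$V_{k+1}\subset V_k\qquad\text{and}\qquad P_{c'}^p(V_{k+1})\subset V_k.$$
Hence $\bigcap_k\overline{V_k}$ is a connected subset of $K_{c'}$. By (1.1), it is the single point $\alpha(c')$. The map $z\mapsto z^2$ is proper, so it sends $V_{k+1}$ onto $\psi_{c'}(V_k)$. Starting from $\zeta_0=-\alpha(c')$, we can therefore choose points $\zeta_k\in V_k$ with $\zeta_{k+1}^2=\psi_{c'}(\zeta_k)$. They converge to $\alpha(c')$.

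Now continue these points from $c'$ to holomorphic functions $\Delta\to V$, by the rule
$$\zeta_0(c)=-\alpha(c),\qquad \zeta_{k+1}(c)^2=\psi_c(\zeta_k(c)).$$
Each step is possible provided that the right side has no zero in the disc $\Delta$.

Suppose that every step is possible. Then $P_c^{pk}(\zeta_k(c))=-\alpha(c)\ne\alpha(c)$, so the functions $\zeta_k(c)-\alpha(c)$ have no zeros. They are uniformly bounded and tend to $0$ at $c'$. By the theorems of Montel and Hurwitz, they tend to $0$ throughout $\Delta$. At $c''$ this is impossible, since the attracting point $\alpha(c'')$ has a neighborhood that is mapped into itself by $P_{c''}^p$ and does not contain $-\alpha(c'')$.

Thus, at some step, $\psi_c(\zeta_k(c))=0$ for some $c\in\Delta$. By (a), the orbit of $0$ under $P_c^p$ is then
$$0\mapsto\zeta_k(c)\mapsto\cdots\mapsto\zeta_0(c)=-\alpha(c)\mapsto\alpha(c)\mapsto\alpha(c)\mapsto\cdots.$$
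This orbit lies in $V$. Since $\alpha(c)\ne0$, the point $0$ is preperiodic but not periodic. ∎

**Proof of Theorem 3.** Take $c_0$, $p$ and $\alpha$ from Lemma 4.1, and a sequence $c_n\to c_0$ from Lemma 4.2. The multipliers of the two fixed points of $P_{c_0}$, counted with multiplicity, have sum 2. So one of these fixed points, say $b$, is repelling or has multiplier 1. By (1.2), $b\in J_{c_0}$.

By (b), $b\notin\overline V$. Hence there is a disc $B$ centered at $b$ such that, for all $c$ near $c_0$,
$$P_c^i(B)\cap V=\emptyset\qquad(0\le i<p).$$
On the other hand, every point of the critical orbit of $P_{c_n}$ is mapped into $V$ by $P_{c_n}^i$ for some $0\le i<p$. After discarding finitely many terms of the sequence, all these critical orbits therefore avoid $B$. ∎
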